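\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}

\let\leq=\leqslant
\let\geq=\geqslant

\title[Bounded average element order]{Finite $p$-groups\\ with bounded average element order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-group, element orders, secretive group, pro-$p$ group, restricted Lie algebra}
\subjclass[2020]{Primary 20D15, Secondary 20D60, 20E18, 20F40}

\begin{document}

\begin{abstract}
Write $o(G)$ for the average element order of a finite group $G$. For every prime $p$ we construct finite $p$-groups $G$ with abelian normal subgroups $N$ such that $o(G)$ tends to $p^3$ while $o(N)$ tends to infinity. Hence no unbounded increasing function of $o(N)$ is a lower bound for $o(G)$, even when $p$ is fixed. This settles a question of Khukhro, Moret\'o and Zarrin, and the cases $p=2,3$ of a question of Jaikin-Zapirain. The constant $p^3$ is best possible for $p=2$, and it cannot be lowered below $p^2$ for any $p$.
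\end{abstract}

\maketitle

\section{Introduction}

The average element order of a finite group $G$ is the number
$$
o(G)=\frac{1}{|G|}\sum_{g\in G}|g|,
$$
where $|g|$ is the order of $g$. In his work on the number of conjugacy classes of nilpotent groups, A.~Jaikin-Zapirain \cite[p.~1134]{jai} asked how small $o(G)$ can be in comparison with the average order of a normal subgroup.

\begin{que}\label{q-jz}
Does $o(G)\geq o(N)^{1/2}$ hold whenever $N$ is an (abelian) normal subgroup of a finite ($p$-)group $G$?
\end{que}

E.~I.~Khukhro, A.~Moret\'o and M.~Zarrin \cite[Theorem~1.2]{kmz} proved that for $c>0$ and $p\geq 3/c$ some finite $p$-group $G$ has an abelian normal subgroup $N$ with $o(G)<o(N)^c$. They obtained counterexamples to Question~\ref{q-jz} for all $p\geq5$. Since their prime has to grow as $c$ decreases, they were led to the following problem \cite[Question~1.5]{kmz}.

\begin{que}\label{q-kmz}
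Given a prime $p$, is there $c(p)>0$ such that $o(G)\geq o(N)^{c(p)}$ for all finite $p$-groups $G$ and all (abelian) normal subgroups $N$ of $G$?
\end{que}

We show that, for every prime, $o(N)$ cannot be bounded in terms of $o(G)$ in any way.

\begin{thm}\label{t-a}
Let $p$ be any prime, and let $\eps$ and $M$ be positive real numbers. Then there is a finite $p$-group $G$ with an abelian normal subgroup $N$ such that
$$
o(G)<p^3+\eps\qquad\text{and}\qquad o(N)>M.
$$
\end{thm}

\begin{cor}\label{cor}
Let $p$ be a prime and let $f$ be a real function with $f(t)\to\infty$ as $t\to\infty$. Then $o(G)<f(o(N))$ for some finite $p$-group $G$ and some abelian normal subgroup $N$. In particular, Questions~\ref{q-jz} and~\ref{q-kmz} have negative answers for every prime, including $2$ and $3$.
\end{cor}

It is natural to ask whether $p^3$ can be replaced by a smaller number. Note that $o(N)$ is at most the exponent $\exp(G)$ for every subgroup $N$ of $G$. So our next result shows that Theorem~\ref{t-a} is sharp for $p=2$, and sharp up to a factor $p$ in general, even if $N$ is allowed to be an arbitrary subgroup.

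\begin{thm}\label{t-b}
Let $\eps>0$ and let $G$ be a finite $p$-group.
\begin{itemize}
\item[\rm (a)] If $p=2$ and $o(G)\leq 8-\eps$, then $\exp(G)$ is bounded in terms of $\eps$.
\item[\rm (b)] If $p$ is odd and $o(G)\leq p^2-\eps$, then $\exp(G)$ is bounded in terms of $p$ and $\eps$.
\end{itemize}
\end{thm}

We have not determined the optimal constant for odd $p$.

The derived length of our examples is at most $3+\log_2p$, but they need more and more generators. This cannot be avoided.

\begin{thm}\label{t-c}
The order of a $d$-generator finite $p$-group $G$ with $o(G)\leq C$ is bounded in terms of $p$, $d$ and $C$.
\end{thm}

Theorem~\ref{t-a} is proved in Section~2 by an elementary construction of secretive $p$-groups of exponent $p^3$ with any number of generators. In Section~3 we use a theorem of E.~Zelmanov to study pro-$p$ groups in which the equation $x^p=1$ or $x^4=1$ holds with positive probability. Theorems~\ref{t-b} and~\ref{t-c} are deduced in Section~4 by a compactness argument, which gives no explicit bounds. Section~5 contains some remarks and open questions.

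\section{Secretive $p$-groups and counterexamples}

Answering a question from \cite{knn}, G.~E.~Wall \cite{wal} constructed finite $p$-groups $P$ with cyclic centre and with many generators in which every element outside the Frattini subgroup $\Phi(P)$ has a nontrivial central power. These are known as secretive $p$-groups. Wall's groups of exponent $p^m$ have up to $p^{m-1}$ generators. Groups with a similar property were constructed by J.~Malestein and A.~Putman \cite[Proposition~2.3]{mp}, who point out that in their construction the element orders have to grow with the number of generators.

The examples in \cite{kmz} are extensions of homocyclic groups by Wall's groups with $m=2$. If one uses Wall's groups with larger $m$ in the same way, one obtains $o(G)=O(\log o(N))$ for fixed $p$, which is already enough for Question~\ref{q-kmz}. In order to keep $o(G)$ bounded, however, we need the exponent of $P$ to be independent of the number of generators. The following theorem achieves this.

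\begin{thm}\label{t-sec}
For every prime $p$ and every integer $d\geq1$ there is a finite $p$-group $P$ with a central subgroup $\langle z\rangle$ of order $p$ such that
\begin{itemize}
\item[\rm (a)] $|P/\Phi(P)|=p^d$;
\item[\rm (b)] $x^p\in\langle z\rangle$ for all $x\in\Phi(P)$;
\item[\rm (c)] $1\neq x^{p^2}\in\langle z\rangle$ for all $x\in P\setminus\Phi(P)$.
\end{itemize}
\end{thm}

The first ingredient is the device, going back to \cite{wal} and also used in \cite{mp}, of realizing a polynomial as a power map by means of a truncated free algebra. We need it in the presence of a group action.

\begin{lem}\label{l-power}
Let a group $Q$ act linearly on a finite vector space $V$ over $\FF_p$. Let $f\colon V\to\FF_p$ be a nonzero $Q$-invariant function given by a homogeneous polynomial of degree $p$. Then there are a finite $p$-group $K$ of class at most $p$ on which $Q$ acts, a $Q$-equivariant epimorphism $\lambda\colon K\to V$, and an element $z\in Z(K)$ of order $p$ fixed by $Q$, such that
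$$
k^p=z^{f(\lambda(k))}\qquad\text{for all }k\in K.
$$
\end{lem}

\begin{proof}
Consider the algebra $J=V\oplus V^{\otimes2}\oplus\dots\oplus V^{\otimes p}$, in which tensors of degree greater than $p$ are set to zero. Then $1+J$ is a finite $p$-group of class at most $p$ on which $Q$ acts. Sending $1+a$ to the component $v\in V$ of $a$ is an equivariant epimorphism onto $V$, and
$$
(1+a)^p=1+a^p=1+v^{\otimes p}.
$$

Since $f$ is a linear combination of products of $p$ linear forms, there is a linear form $\tilde f$ on $V^{\otimes p}$ with $\tilde f(v^{\otimes p})=f(v)$ for all $v\in V$. Let $U$ be the span of the tensors $v^{\otimes p}$. The restriction of $\tilde f$ to $U$ is nonzero and $Q$-invariant, because $f$ is. Let $U_0$ be its kernel. Then $1+U_0\leq1+U$ are $Q$-invariant central subgroups of $1+J$. We take $K=(1+J)/(1+U_0)$, and we let $z$ be the image of $1+u$, where $u\in U$ and $\tilde f(u)=1$.
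\end{proof}

By the Chevalley--Warning theorem a form of degree $p$ in many variables has many zeros, so the group $K$ itself is of no use to us. The idea is to evaluate $f$ only on the $p$-th powers of elements of $K\rtimes Q$, where $Q$ is a large elementary abelian group. (Extensions of nilpotent groups by large elementary abelian groups were used for a different purpose in the construction of infinitely based varieties; see \cite{bry}.) It turns out that $f$ can be prescribed separately for each subgroup of order $p$ in $Q$.

Let $Q=\FF_p^d$, written additively, and let $V$ be the vector space of all maps $v\colon Q\to Q$. The group $Q$ acts on $V$ by translations, $v^c(b)=v(b+c)$. For $v\in V$ and $0\neq r\in Q$ put
$$
\sigma(v)=\sum_{b\in Q}v(b)\in Q,\qquad S_r(v)=\sum_{c\in\langle r\rangle}v^c\in V.
$$
The linear map $\sigma\colon V\to Q$ is surjective and $Q$-invariant.

\begin{lem}\label{l-form}
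There is a $Q$-invariant homogeneous polynomial $f$ of degree $p$ on $V$ such that $f(S_r(v))\neq0$ whenever $\sigma(v)=r\neq0$.
\end{lem}

\begin{proof}
For each subgroup $C\leq Q$ of order $p$ choose a linear form $\ell_C\colon Q\to\FF_p$ that does not vanish on $C$. Define
$$
f_C(v)=\sum_{B\in Q/C}\ \prod_{b\in B}\ell_C(v(b)),\qquad f=\sum_Cf_C.
$$
These polynomials are homogeneous of degree $p$. They are $Q$-invariant, since translations permute the cosets $B$ of $C$.

Let $\sigma(v)=r\neq0$, and write $D=\langle r\rangle$ and $w=S_r(v)$. The map $w$ is constant on the cosets of $D$. If $C\neq D$, then $D$ permutes the cosets of $C$ in orbits of length $p$, and the cosets in one orbit contribute equal terms to $f_C(w)$. Hence $f_C(w)=0$. On the other hand, for $B\in Q/D$ and $b\in B$ we have $w(b)=\sum_{c\in B}v(c)$. As $t^p=t$ for $t\in\FF_p$, it follows that
$$
f(w)=f_D(w)=\sum_{B\in Q/D}\ell_D\Big(\sum_{c\in B}v(c)\Big)^p=\ell_D(\sigma(v))=\ell_D(r)\neq0.\qedhere
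$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sec}]
Apply Lemma~\ref{l-power} to the polynomial of Lemma~\ref{l-form}, and form the semidirect product $K\rtimes Q$, in which $z$ is central. Since $\sigma\circ\lambda\colon K\to Q$ is a $Q$-invariant epimorphism,
$$
P_0=\{(k,r)\in K\rtimes Q\mid \sigma(\lambda(k))=r\}
$$
is a subgroup, and it projects onto $Q$.

Let $x=(k,r)\in P_0$. If $r=0$, then $x\in K$ and so $x^p\in\langle z\rangle$. If $r\neq0$, then $x^p$ lies in $K$ and is the product, in some order, of the images of $k$ under the $p$ elements of $\langle r\rangle$. Thus $\lambda(x^p)=S_r(\lambda(k))$, and the two lemmas give
$$
x^{p^2}=z^{f(S_r(\lambda(k)))}\neq1.
$$

Now let $P$ be generated by $d$ elements of $P_0$ that project to a basis of $Q$. Then $\Phi(P)=P\cap K$ has index $p^d$ in $P$, and $z\in P$ by the last formula. So $P$ has all the required properties.
\end{proof}

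The passage from $P$ to $G$ follows \cite[Lemma~4.2]{kmz}.

\begin{proof}[Proof of Theorem~\ref{t-a}]
Let $s$ and $d$ be positive integers, let $P$ and $z$ be as in Theorem~\ref{t-sec}, and let $R=\ZZ/p^s\ZZ$. Consider the $P$-module
$$
N=RP/(1+z+\dots+z^{p-1})RP.
$$
As $RP$ is free over $R\langle z\rangle$, the group $N$ is a direct sum of copies of $R[t]/(1+t+\dots+t^{p-1})$. So it is homocyclic of exponent $p^s$, and
$$
o(N)\geq(1-1/p)p^s\geq p^{s-1}.
$$

Put $G=N\rtimes P$. Since $1+z+\dots+z^{p-1}$ annihilates $N$, we have $(uz^j)^p=1$ for all $u\in N$ and $1\leq j<p$. If $g\in G\setminus N\Phi(P)$, then $g^{p^2}$ is of the form $uz^j$ by Theorem~\ref{t-sec}(c), so that $|g|=p^3$. If $g\in N\Phi(P)$, then $g^{p^2}\in N$ by Theorem~\ref{t-sec}(b), so that $|g|\leq p^{s+2}$. The index of $N\Phi(P)$ is $p^d$, and therefore
$$
o(G)\leq p^3+p^{s+2-d}.
$$
It remains to choose first $s$ with $p^{s-1}>M$, and then $d$ with $p^{s+2-d}<\eps$.
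\end{proof}

Since $K$ has class at most $p$, the derived length of $G$ is at most $3+\log_2p$. Corollary~\ref{cor} follows by taking $\eps=1$ and choosing $M$ such that $f(t)>p^3+1$ for all $t>M$.

\section{Pro-$p$ groups with many elements of small order}

Throughout this section $\Gamma$ is a finitely generated pro-$p$ group with normalized Haar measure $\mu$. Subgroups are closed, and generation is topological. For a power $q$ of $p$ we write
$$
X_q=\{x\in\Gamma\mid x^q=1\}.
$$
The \emph{density} of $X_q$ in a coset $xH$ of an open subgroup is $\mu(X_q\cap xH)/\mu(H)$. By the Lebesgue density theorem, for almost all $x\in X_q$ this density tends to $1$ as $H$ runs through a fixed descending base of open normal subgroups. Our aim is the following result.

\begin{pro}\label{p-ab}
Let $q=p$, or let $p=2$ and $q=4$. If $\Gamma$ is infinite and $\mu(X_q)>0$, then some open subgroup of $\Gamma$ has infinite abelianization.
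\end{pro}

We begin by recalling the Lie methods that we need. By a \emph{filtration} of $\Gamma$ we mean a series $\Gamma=\Gamma_1\geq\Gamma_2\geq\cdots$ of open subgroups with trivial intersection such that $[\Gamma_i,\Gamma_j]\leq\Gamma_{i+j}$ and $\Gamma_i^p\leq\Gamma_{pi}$. Commutators and $p$-th powers make $L=\bigoplus_i\Gamma_i/\Gamma_{i+1}$ a restricted Lie algebra over $\FF_p$. A subgroup $H$ inherits the filtration $H\cap\Gamma_i$, whose Lie algebra is a restricted subalgebra $L_H$ of $L$.

Suppose that $g_1,\dots,g_m$ generate $\Gamma$, not necessarily minimally, and give each $g_j$ a positive integer weight $w_j$. Let $\Gamma_i$ be the normal subgroup generated by the powers $c^{p^k}$, where $c$ is a commutator in the $g_j$ (possibly of length one) of total weight at least $i/p^k$. This is a filtration, and $L$ is generated as a restricted Lie algebra by the classes $\bar g_j=g_j\Gamma_{w_j+1}$ in degrees $w_j$. Indeed, it is the image of the weighted Zassenhaus filtration of a free pro-$p$ group; see \cite{laz65,ej}. If all weights are $1$, it is the usual Zassenhaus filtration.

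The next lemma is a version of a classical linearization argument; compare \cite{wz} for coset identities. Long commutators are left-normed.

\begin{lem}\label{l-lin}
Fix a filtration of $\Gamma$ and a power $q>1$ of $p$. Suppose that $X_q$ has density greater than $1-2^{-q}$ in a coset $gH$ of an open subgroup $H$. Then
\begin{equation}\label{e-engel}
\sum_{\tau\in \operatorname{Sym}(q-1)}[a_0,a_{\tau(1)},\dots,a_{\tau(q-1)}]=0\qquad\text{for all }a_0,\dots,a_{q-1}\in L_H.
\end{equation}
In particular, $L$ satisfies a nontrivial polynomial identity.
\end{lem}

\begin{proof}
We may assume that $a_i$ is homogeneous, represented by $h_i\in H\cap\Gamma_{d_i}$. For $S\subseteq\{0,\dots,q-1\}$ let $h_S$ be the product of the $h_i$ with $i\in S$, in increasing order. There are $2^q$ sets $S$, so by the density assumption some $x\in gH$ satisfies $(xh_S)^q=1$ for all $S$.

Put $n=d_0+\dots+d_{q-1}$. By a theorem of Lazard \cite{laz54} (see also \cite[Chapter~III]{pas}), the algebra $\FF_p[\Gamma/\Gamma_{n+1}]$ has a filtration by ideals $I_i$ such that $I_iI_j\subseteq I_{i+j}$ and, for $i\leq n+1$, we have $h-1\in I_i$ if and only if $h\in\Gamma_i$. Thus $h\mapsto h-1$ embeds the Lie algebra of $\Gamma/\Gamma_{n+1}$ in the associated graded algebra. Write $x=1+\xi$ and $h_i=1+\eta_i$, and expand the equation
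$$
\sum_S(-1)^{q-|S|}(xh_S-1)^q=0
$$
as a polynomial in $\xi$ and the $\eta_i$. Only the monomials that involve every $\eta_i$ survive. Those of length greater than $q$ lie in $I_{n+1}$. Those of length $q$ are the products of $\eta_0,\dots,\eta_{q-1}$ in all possible orders, each occurring once. Their sum is
$$
\sum_{\tau\in \operatorname{Sym}(q-1)}[\eta_0,\eta_{\tau(1)},\dots,\eta_{\tau(q-1)}],
$$
as one sees by linearizing the identity $\sum_{i=0}^{q-1}u^ivu^{q-1-i}=[v,u,\dots,u]$, which holds in characteristic $p$ with $q-1$ entries $u$ on the right. This proves \eqref{e-engel}.

Finally, $H\geq\Gamma_k$ for some $k$. Replacing each $a_i$ in \eqref{e-engel} by a commutator of $k$ new variables, we obtain a nontrivial identity of $L$.
\end{proof}

Zelmanov's theorem \cite[Theorem~1.1]{zel} states that a Lie algebra generated by $a_1,\dots,a_m$ is nilpotent, provided that it satisfies a nontrivial polynomial identity and that every commutator in the $a_j$, including the $a_j$ themselves, is ad-nilpotent. We use it through the following standard consequence.

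\begin{lem}\label{l-zel}
Suppose that the Lie algebra $L$ of some filtration of $\Gamma$ satisfies a nontrivial polynomial identity. Suppose also that $L$ is generated as a restricted Lie algebra by finitely many homogeneous elements such that these elements, and all commutators in them, are ad-nilpotent. Then $\Gamma$ is $p$-adic analytic.
\end{lem}

\begin{proof}
The ordinary Lie subalgebra generated by the given elements is nilpotent by Zelmanov's theorem. Hence it has a finite homogeneous basis $b_1,\dots,b_n$, and $L$ is spanned by the restricted powers $b_j^{[p^k]}$. Let $g_j\in\Gamma$ represent $b_j$. The factor $\Gamma_i/\Gamma_{i+1}$ is central in $\Gamma/\Gamma_{i+1}$ and is generated by powers of the $g_j$. So $\Gamma=\langle g_1\rangle\cdots\langle g_n\rangle\Gamma_i$ for all $i$ by induction, and $\Gamma=\langle g_1\rangle\cdots\langle g_n\rangle$ by compactness. A pro-$p$ group that is a product of finitely many procyclic subgroups has finite rank and is therefore $p$-adic analytic \cite[Theorem~3.17 and Chapter~8]{ddms}.
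\end{proof}

For analytic groups Proposition~\ref{p-ab} is known for every $q$; see \cite[Corollary~5.8]{kot}. We recall the argument.

\begin{lem}\label{l-an}
If $\Gamma$ is infinite and $p$-adic analytic and $\mu(X_q)>0$ for some $q$, then some open subgroup of $\Gamma$ has infinite abelianization.
\end{lem}

\begin{proof}
The map $x\mapsto x^q$ is analytic, and the zero set of a nonzero convergent power series on $\ZZ_p^n$ has measure zero. Hence $X_q$ contains a neighbourhood of some point $x$. Differentiating at $x$, we find that $\alpha=\operatorname{Ad}(x)$ satisfies $1+\alpha+\dots+\alpha^{q-1}=0$ on the Lie algebra $\mathfrak g$ of $\Gamma$ over $\QQ_p$. So $\alpha$ is an automorphism of finite order without nonzero fixed points, and $\mathfrak g$ is soluble by Kreknin's theorem \cite{kre}. Since $\mathfrak g\neq0$, it has a nonzero abelian quotient, and so an open subgroup of $\Gamma$ maps onto $\ZZ_p$.
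\end{proof}

For $q=p$ the identity \eqref{e-engel} is an Engel condition, and this gives the ad-nilpotency needed in Lemma~\ref{l-zel}. For $q=4$ it does not, and the following computation takes its place.

\begin{lem}\label{l-five}
Let $\mathcal A$ be a subspace of an associative algebra over $\FF_2$ that is closed under squaring and under commutation. Suppose that
$$
s(a,b,c):=abc+acb+bac+bca+cab+cba=0\qquad\text{for all }a,b,c\in\mathcal A.
$$
Then $[b,c]^5=0$ for all $b,c\in\mathcal A$.
\end{lem}

\begin{proof}
For $u,v\in\mathcal A$ we have $s(u,v,u^2)=u^2vu+uvu^2$, so
\begin{equation}\label{e-uvu}
u[u,v]u=0.
\end{equation}
Put $h=[b,c]$. Applying \eqref{e-uvu} to the pairs $(b,c)$, $(c,b)$ and $(b+c,c)$, we obtain $bhb=0$, $chc=0$ and $bhc=chb$. Therefore
$$
h^3=(bc+cb)h(bc+cb)=b(chb)c+c(bhc)b=b^2hc^2+c^2hb^2.
$$
With $k=[b^2,c^2]\in\mathcal A$ this gives
$$
0=s(b^2,c^2,h)=kh+hk+h^3.
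$$
Thus $h^3=[h,k]$, and $h^5=h[h,k]h=0$ by \eqref{e-uvu}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-ab}]
First let $q=p$. Choose $x\in X_p$ and an open normal subgroup $H$ such that $X_p$ has density greater than $1-2^{-p}$ in $xH$. Passing to an open subgroup, we may assume that $\Gamma=\langle x\rangle H$. Take the Zassenhaus filtration, with generators consisting of $x$ and finitely many elements of $H$.

Since $\Gamma/H$ is abelian, $[L,L]\subseteq L_H$. Setting $a_1=\dots=a_{p-1}=a$ in \eqref{e-engel} shows that $(\ad a)^{p-1}$ vanishes on $L_H$ for every $a\in L_H$. Hence $(\ad a)^p$ vanishes on $L$. Also $(\ad\bar x)^p=0$, because $x^p=1$. Every commutator in the generators other than $\bar x$ lies in $L_H$. So $\Gamma$ is analytic by Lemmas~\ref{l-lin} and~\ref{l-zel}, and Lemma~\ref{l-an} applies.

Now let $p=2$ and $q=4$. Suppose, for a contradiction, that all open subgroups of $\Gamma$ have finite abelianization. Choose $x\in X_4$ and an open normal subgroup $H_0$ with $x\notin H_0$ such that $X_4$ has density greater than $15/16$ in $xH_0$. We may assume that $\Gamma=\langle x\rangle H_0$. Then $H=\langle x^2\rangle H_0$ has index $2$, and $xH=xH_0\cup x^{-1}H_0$. As $X_4$ is closed under inversion, it has density greater than $15/16$ in $xH$.

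Put $Y=X_4\cap xH$. This set is invariant under conjugation. It generates $\Gamma$, because $\mu(Y\cup x^{-1}Y)>1/2$. Let $T$ be the normal subgroup generated by the squares of the elements of $Y$. In $\Gamma/T$ the solutions of $y^2=1$ have positive measure, so $\Gamma/T$ is finite by the case $q=2$ treated above. Let $e$ be its exponent. Being open, $T$ is finitely generated. Hence there are $y_1,\dots,y_m\in Y$ that generate $\Gamma$ and whose squares $t_j=y_j^2$ generate $T$.

We use the filtration defined by the generators $y_j$ of weight $1$ together with the generators $t_j$ of weight $2e+1$. Then
$$
T\leq\Gamma_{2e+1}\qquad\text{and}\qquad\Gamma_2\leq\Phi(\Gamma)\leq H.
$$
Put $a=\bar y_1$ and $b_j=\bar y_j+a$, so that $a\notin L_H$ and $b_j\in L_H$. We claim that $L_H$ is generated as a restricted Lie algebra by the homogeneous elements
\begin{equation}\label{e-gens}
a^{[2]},\qquad b_j,\qquad [b_j,a],\qquad \bar t_j\qquad(1\leq j\leq m).
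\end{equation}
Let $B\subseteq L_H$ be the restricted subalgebra that they generate. We have $[a^{[2]},a]=0$ and $[b_j,a,a]=[b_j,a^{[2]}]$. Moreover $[\bar t_j,a]=[\bar t_j,b_j]$, because $t_j$ commutes with $y_j$. Hence $[B,a]\subseteq B$, and $B+\FF_2a$ is a restricted subalgebra. It contains all $\bar y_j$ and $\bar t_j$, so it is equal to $L$. Since $a\notin L_H$, we get $B=L_H$, as claimed.

Each element of \eqref{e-gens} is ad-nilpotent. Indeed, $\bar t_j^{[2]}=0$ because $t_j^2=1$. Each of the other elements has degree at most $2$ and is represented by some $g$ with $g^e\in T\leq\Gamma_{2e+1}$, so its $e$-th restricted power is zero. Furthermore, by \eqref{e-engel} the operators $\ad u$ on $L_H$, for $u\in L_H$, form a space satisfying the hypotheses of Lemma~\ref{l-five}. So every commutator of length at least two in the elements \eqref{e-gens} is ad-nilpotent on $L_H$ as well.

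Lemma~\ref{l-zel} now shows that $H$ is $2$-adic analytic, and hence so is $\Gamma$. Lemma~\ref{l-an} gives the desired contradiction.
\end{proof}

\section{Bounds for the exponent and the order}

We pass from finite groups to pro-$p$ groups by the following lemma. Element orders are now allowed to be infinite.

\begin{lem}\label{l-limit}
Let $F$ be a finitely generated pro-$p$ group and let $W\subseteq F$ be a nonempty open set. Let $\pi_1,\pi_2,\dots$ be continuous homomorphisms from $F$ to finite $p$-groups with $|\pi_i(F)|\to\infty$. Suppose that for each $i$ the mean value of $|\pi_i(w)|$ over $w\in W$ is at most $C$. Then there is a continuous epimorphism $\pi$ from $F$ onto an infinite pro-$p$ group such that the mean value of $|\pi(w)|$ over $w\in W$ is at most $C$.
\end{lem}

\begin{proof}
Put $F_0=F$ and $F_{k+1}=\Phi(F_k)$. These subgroups are open. After passing to a subsequence, we may assume that for each $k$ the subgroup $F_k\ker\pi_i$ is equal to a fixed subgroup $K_k$ for all large $i$. If $K_{k+1}=K_k$, then for large $i$ the group $\pi_i(F_k)$ coincides with its Frattini subgroup and so is trivial. This contradicts $|\pi_i(F)|\to\infty$. Thus the chain $K_k$ is strictly decreasing, and $F/\bigcap_kK_k$ is infinite. Let $\pi$ be the quotient map.

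Each $F/K_k$ is a quotient of some $\pi_i(F)$, so the mean order of $wK_k$ over $w\in W$ is at most $C$. These orders increase to $|\pi(w)|$, and the monotone convergence theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-c}]
Suppose that the theorem fails for some $p$, $d$ and $C$. Apply Lemma~\ref{l-limit} with $W=F$ the free pro-$p$ group of rank $d$. We obtain an infinite finitely generated pro-$p$ group $\Gamma$ in which almost all elements have finite order. In particular $\mu(X_q)>0$ for some $q$. By the density theorem and Lemma~\ref{l-lin}, the Lie algebra $L$ of the Zassenhaus filtration satisfies a nontrivial identity.

Every coset of $\Gamma_{i+1}$ in $\Gamma_i$ contains an element of finite order, so every homogeneous element of $L$ is ad-nilpotent. By Lemma~\ref{l-zel} the group $\Gamma$ is analytic, and hence it has a torsion-free open subgroup. Since $\Gamma$ is infinite, the nontrivial elements of this subgroup form a set of positive measure. This is a contradiction.
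\end{proof}

For the rest of this section we put $q=4$ if $p=2$, and $q=p$ if $p$ is odd. The two thresholds in Theorem~\ref{t-b} are then both equal to $pq$. They come from the next lemma.

\begin{lem}\label{l-char}
Let $\rho$ be an irreducible complex representation of degree $D$ of a finite $p$-group $P$. Suppose that the proportion of elements $x\in P$ for which $\rho(x)$ has eigenvalue $1$ is at most $\eta$. Let $\delta$ be the proportion of elements $x$ such that $x^q=1$ and $\rho(x)$ does not have eigenvalue $1$. Then
$$
\delta\leq(p-1)\eta\quad\text{if $p$ is odd},\qquad \delta\leq3\eta+1/D\quad\text{if $p=2$}.
$$
\end{lem}

\begin{proof}
We may assume that $\rho$ is nontrivial. Let $m_k(x)$ be the number of eigenvalues of $\rho(x)$ of multiplicative order $k$, counted with multiplicity and divided by $D$. We write $\EE$ for the average over $x\in P$. By hypothesis $\EE m_1\leq\eta$.

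Let $\chi$ be the character of $\rho$, and let $\varphi$ be the average of the Galois conjugates of $\chi/D$. The average of the primitive $k$-th roots of unity is $1$ for $k=1$, is $-1/(p-1)$ for $k=p$, and is $0$ for all higher powers of $p$. Hence
$$
\varphi(x)=m_1(x)-\frac{m_p(x)}{p-1}.
$$
Since $\EE\varphi=0$, we obtain $\EE m_p\leq(p-1)\eta$. If $p$ is odd, then $m_p(x)=1$ for every $x$ counted by $\delta$, and we are done.

Let $p=2$. Then $\varphi(x^2)=m_1(x)+m_2(x)-m_4(x)$. Frobenius--Schur indicators are at least $-1$, so $\EE\varphi(x^2)\geq-1/D$, and therefore $\EE m_4\leq2\eta+1/D$. Every $x$ counted by $\delta$ satisfies $m_2(x)+m_4(x)=1$. Thus $\delta\leq\EE m_2+\EE m_4\leq3\eta+1/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-b}]
Suppose that there are finite $p$-groups $G_i$ with $o(G_i)\leq pq-\eps$ and $\exp(G_i)\to\infty$. Fix a positive integer $n$ and put $\eta=p^{-n}$. We shall reach a contradiction when $n$ is large in terms of $p$ and $\eps$.

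Let $F$ be the free pro-$p$ group on $y_0,y_1,\dots,y_n$. The open set $W=F\setminus\langle y_0\rangle\Phi(F)$ has measure $1-\eta$. Consider the homomorphisms $F\to G_i$ that send $y_0$ to a fixed element of maximal order, and choose one of them uniformly at random. Every $w\in W$ belongs to a free basis of $F$ together with $y_0$, so the image of $w$ is uniformly distributed in $G_i$. Hence for one of these homomorphisms, say $\pi_i$, the mean value of $|\pi_i(w)|$ over $W$ is at most $o(G_i)$. Moreover $|\pi_i(F)|\geq\exp(G_i)$.

By Lemma~\ref{l-limit} there is an infinite quotient $\Gamma$ of $F$ in which the images of the elements of $W$ have mean order at most $pq-\eps$. An element outside $X_q$ has order at least $pq$. So Markov's inequality gives
\begin{equation}\label{e-tail}
\mu(X_q)\geq\frac{\eps}{2pq},\qquad
\mu\{x\in\Gamma\mid |x|\geq m\}\leq\eta+\frac{pq}{m}\quad\text{for all }m\geq1.
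\end{equation}
These inequalities are inherited by all quotients of $\Gamma$.

By Proposition~\ref{p-ab}, some open subgroup $H$ of $\Gamma$ has infinite abelianization. Replacing $H$ by its core, we may assume that it is normal. We factor out the preimage in $H$ of the torsion subgroup of $H/[H,H]$. Thus we may assume that $\Gamma$ satisfies \eqref{e-tail} and has an open normal subgroup $A\cong\ZZ_p^r$ with $r\geq1$. Put $P=\Gamma/A$.

Call $xA\in P$ \emph{good} if $C_A(x)=1$. Let $k$ be the order of $xA$ in $P$. If $xA$ is not good, then the endomorphism $\nu\colon a\mapsto a^{x^{k-1}}\cdots a^xa$ of $A$ is nonzero, since it raises the elements of $C_A(x)$ to the $k$-th power. Now $(xa)^k=x^k\nu(a)$ lies in the torsion-free group $A$. So the elements $a$ for which $xa$ has finite order lie in a single coset of $\ker\nu$, and this coset has measure zero. In other words, almost all elements of $xA$ have infinite order. By \eqref{e-tail}, the elements of infinite order in $\Gamma$ have measure at most $\eta$. We conclude that the proportion of elements of $P$ that are not good is at most $\eta$. We also conclude that almost all of $X_q$ lies in good cosets, so the proportion of good elements of $P$ of order dividing $q$ is at least $\eps/(2pq)$.

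Let $\rho$ be an irreducible constituent of the representation of $P$ on $A\otimes_{\ZZ_p}\overline{\QQ}_p$, and let $D$ be its degree. It can be written over $\overline{\QQ}$, so we may regard it as a complex representation. Good elements do not have eigenvalue $1$ in $\rho$. If $p$ is odd, Lemma~\ref{l-char} gives
$$
\frac{\eps}{2p^2}\leq(p-1)\eta,
$$
which is false for large $n$.

If $p=2$, we also need to know that $D$ is large. Since $p$-groups are monomial, $\rho$ is induced from a linear character $\psi$ of a subgroup $B$ of index $D$ in $P$. Put $m=|B:\ker\psi|$. All elements of $\ker\psi$ have eigenvalue $1$ in $\rho$, so $1/(Dm)\leq\eta$. At least half of the elements of $B$ map to generators of the cyclic $2$-group $B/\ker\psi$, and these have order at least $m$. Applying \eqref{e-tail} to $P$, we get
$$
\frac1{2D}\leq\eta+\frac8m\leq\eta+8D\eta\leq9D\eta.
$$
Thus $1/D\leq\sqrt{18\eta}$, and Lemma~\ref{l-char} gives
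$$
\frac{\eps}{16}\leq3\eta+\sqrt{18\eta}.
$$
This is again false for large $n$.
\end{proof}

\section{Related questions}

Let $\theta_p$ be the infimum of the numbers $C$ for which the finite $p$-groups with $o(G)\leq C$ have unbounded exponent. Theorems~\ref{t-a} and~\ref{t-b} give
$$
\theta_2=8,\qquad p^2\leq\theta_p\leq p^3\quad\text{for odd }p.
$$
The same statements hold if the exponent is replaced by the largest value of $o(N)$ for $N$ abelian and normal in $G$.

\begin{que}
What is the value of $\theta_p$ for odd $p$?
\end{que}

For $p\geq5$ this question is connected with the Hughes problem. Suppose that the Lie ring of the free Burnside group of exponent $p$ and infinite rank has, in each degree $1+r(p-1)$, a multilinear identity that does not follow from those of smaller degree. Under this assumption Khukhro \cite{khu} constructed secretive $p$-groups of exponent $p^2$ with arbitrarily many generators; see the discussion in \cite[Section~4]{kmz}. Using these groups in the proof of Theorem~\ref{t-a} would give $\theta_p=p^2$. So any improvement of our lower bound for a prime $p$ would refute the assumption for that prime.

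D.~Peng and J.~Yang \cite{py} have recently shown that periodic profinite groups have finite exponent. The proof of Theorem~\ref{t-c} shows that a finitely generated pro-$p$ group is finite as soon as almost all of its elements have finite order. Without finite generation, even a finite mean order does not force periodicity.

\begin{pro}
For every prime $p$ and every $\eps>0$ there is a soluble pro-$p$ group $\Gamma$ with $\int_\Gamma|x|\,d\mu<p^3+\eps$ that contains an element of infinite order.
\end{pro}

\begin{proof}
Choose integers $d_s\geq1$ with $\sum_{s\geq1}p^{s+2-d_s}<\eps$. Let $G_s$ be the group from the proof of Theorem~\ref{t-a} with parameters $s$ and $d_s$, and put $\Gamma=\prod_sG_s$. This group is soluble, and it has elements of infinite order because $\exp(G_s)\geq p^s$. The order of $(g_s)\in\Gamma$ is at most $p^3+\sum p^{s+2}$, where the sum is over those $s$ for which $g_s^{p^3}\neq1$. For a given $s$ this event has probability at most $p^{-d_s}$, and the bound follows.
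\end{proof}

Finally, J.~Fari\~na-Asategui and S.~Radi \cite[Question~3]{fr} asked whether the torsion elements have measure zero in every infinite finitely generated pro-$p$ group with no infinite $p$-adic analytic quotient. Proposition~\ref{p-ab} confirms this for the elements of order $p$ and, when $p=2$, for the elements of order $4$. The general case amounts to the following question.

\begin{que}
Does Proposition~\ref{p-ab} hold for every power $q$ of $p$?
\end{que}

\end{document}
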